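\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{{\alpha\beta}}

\begin{document}
\title{Arbitrary spacetimes from interacting gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spacetimes felt by phonons in a Bose-Einstein condensate form a narrow class. Density-dependent gauge potentials enlarge it, but leave its spatial slices conformally flat. Here we show that laser-dressed atoms can reproduce every spacetime. Given any smooth $3+1$ metric on a compact coordinate region with spacelike time slices, we find in closed form the couplings for which the phonons of a four-level condensate propagate in that metric, conformal factor included. The condensate is uniform and carries no mass current. We prove that its Bogoliubov dynamics follows the prescribed wave equation with an error quadratic in the healing length. As applications we obtain the Kerr geometry through its horizon, the off-axis Kerr exterior using only two levels, and charged phonons in $2+1$ dimensions in independently chosen gravitational, electric and magnetic fields.
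\end{abstract}

\maketitle

\emph{Introduction.} Sound in a moving fluid obeys the equation of a scalar field in curved spacetime \cite{unruh}. This observation has brought several predictions about black holes and the early universe into the laboratory \cite{review}. Bose-Einstein condensates (BECs) are well suited to the task \cite{garay}, and have been used to observe analogues of Hawking radiation \cite{nova} and of cosmological particle creation \cite{viermann}.

The geometries within reach are, however, very special. The usual acoustic metric has conformally flat spatial slices, and its shift is fixed by the flow, which must be irrotational and conserve mass. Synthetic vector potentials allow vorticity \cite{cropp,giacomelli}. Butera, Westerberg, Faccio and \"Ohberg \cite{butera} showed that a density-dependent gauge potential \cite{edmonds} also detaches the shift from the flow, and they proposed charged phonons in a nearly sonic condensate. Related schemes give electric fields for phonons \cite{giacomelli,wang}, and the most recent one leaves the magnetic case open \cite{wang}. In all these models the slices remain conformally flat. This is a known obstruction for the Kerr black hole \cite{garat,visser22}, for which fluids have provided the equatorial plane \cite{visser05} or Kerr-like geometries \cite{kerrlike}. Recent inverse designs likewise treat the equatorial plane of spherical objects \cite{pomakov}.

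The closest precedent for our work is due to Barcel\'o, Liberati and Visser \cite{blv}, who saw that a position-dependent mass tensor would remove conformal flatness. The tensor was postulated, and the shift was still tied to a conserved potential flow. A constant anisotropic mass appears in the planar spin-orbit-coupled model of Ref.~\cite{kaur}. In optics any metric can be translated into constitutive tensors \cite{optics}, but these too are prescribed rather than derived.

In this paper we solve the inverse problem for atoms with their bare mass, contact interactions and laser couplings. We first derive the phonon metric to all orders in the ratio of collisional to Rabi energy. We then show that four internal levels suffice to produce any metric in $3+1$ dimensions, and apply the result to rotating black holes and to charged phonons. Finally we bound the error of the analogy. We work throughout with mean-field theory and its linear excitations.

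\emph{The physical system.} We consider a BEC of atoms of mass $m$ with $N$ internal levels $\alpha=1,\dots,N$, coupled in pairs by lasers. Lengths are measured in units of the size $l$ of the simulated structure, velocities in units of a reference sound speed $c_0$, and energies in units of $mc_0^2$. Planck's constant is then replaced by $\eps=\hbar/(mc_0l)$, the healing length in units of $l$. The Gross-Pitaevskii equations read
\begin{multline}
i\eps\partial_t\psi_\alpha=\Big[-\frac{\eps^2}{2}\nabla^2+V_\alpha+\sum_\beta U_\ab|\psi_\beta|^2\Big]\psi_\alpha\\
-\frac12\sum_{\beta\ne\alpha}\Omega_\ab\psi_\beta .
\label{GP}
\end{multline}
Here $V_\alpha$ contains the trap and the detunings, the symmetric matrix $U_\ab$ is proportional to the scattering lengths, and $\Omega_\ab=\Omega_{\beta\alpha}^*$ are the Rabi couplings. These parameters may vary in space and time. For $N=2$, projecting on a dressed state and expanding in $U/\Omega$ gives the interacting gauge theory of Refs.~\cite{edmonds,butera}. We make neither approximation.

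To build a background, choose densities $\rho_\alpha>0$, phases $S_\alpha$ and symmetric weights $J_\ab\ge0$, all independent of $\eps$. Write $\rho=\sum_\alpha\rho_\alpha$, $\bv_\alpha=\nabla S_\alpha$ and $\Gamma_\alpha=\partial_t\rho_\alpha+\nabla\cdot(\rho_\alpha\bv_\alpha)$. We require only conservation of the total atom number, $\sum_\alpha\Gamma_\alpha=0$. With $I_\ab=(\Gamma_\alpha-\Gamma_\beta)/N$, set
\begin{align}
\Omega_\ab={}&\frac{J_\ab-i\eps I_\ab}{\sqrt{\rho_\alpha\rho_\beta}}\,e^{i(S_\alpha-S_\beta)/\eps},\label{Om}\\
V_\alpha={}&-\partial_tS_\alpha-\frac{v_\alpha^2}{2}-\sum_\beta U_\ab\rho_\beta\nonumber\\
&+\sum_{\beta\neq\alpha}\frac{J_\ab}{2\rho_\alpha}+\frac{\eps^2\nabla^2\sqrt{\rho_\alpha}}{2\sqrt{\rho_\alpha}}.\label{V}
\end{align}
Insert $\psi_\alpha=\sqrt{\rho_\alpha}e^{iS_\alpha/\eps}$ in Eq.~\eqref{GP} and divide by $\psi_\alpha$. The imaginary part is $\Gamma_\alpha=\sum_\beta I_\ab$, which holds by construction, and the real part is Eq.~\eqref{V}. The background is therefore an exact solution, quantum pressure included.

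\emph{The effective metric.} We perturb each component as $\psi_\alpha\to\psi_\alpha(1+\zeta_\alpha/2+is_\alpha/\eps)$, so that $n_\alpha=\rho_\alpha\zeta_\alpha$ is its density fluctuation. Define $D_\alpha=\partial_t+\bv_\alpha\cdot\nabla$ and the symmetric matrices $L$ and $E$ by
\begin{equation}
(Ls)_\alpha=\sum_\beta J_\ab(s_\alpha-s_\beta),\quad
E_\ab=U_\ab+\frac{L_\ab}{4\rho_\alpha\rho_\beta}.
\label{LE}
\end{equation}
Linearizing Eq.~\eqref{GP} gives the Bogoliubov equations
\begin{align}
\partial_tn_\alpha+\nabla\cdot(n_\alpha\bv_\alpha&+\rho_\alpha\nabla s_\alpha)=\eps^{-2}(Ls)_\alpha\nonumber\\
&+\frac12\sum_\beta I_\ab(\zeta_\alpha+\zeta_\beta),\label{B1}\\
D_\alpha s_\alpha+(En)_\alpha&=\frac{\eps^2}{4\rho_\alpha}\nabla\cdot(\rho_\alpha\nabla\zeta_\alpha)\nonumber\\
&-\frac{1}{2\rho_\alpha}\sum_\beta I_\ab(s_\alpha-s_\beta).\label{B2}
\end{align}
For small $\eps$ the term $\eps^{-2}Ls$ locks all phases to a common value $s$, as is familiar from the hydrodynamics of spin-orbit-coupled gases \cite{martone}. With $K=E^{-1}$, Eq.~\eqref{B2} then gives $n_\alpha^{(0)}=-\sum_\beta K_\ab D_\beta s$. The right-hand side of Eq.~\eqref{B1} sums to zero over $\alpha$, which leaves
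\begin{equation}
\partial_\mu(f^{\mu\nu}\partial_\nu s)=0,\quad
f^{\mu\nu}=\rho\,\Pi^{\mu\nu}-\sum_\ab K_\ab v_\alpha^\mu v_\beta^\nu ,
\label{wave}
\end{equation}
where $\Pi=\mathrm{diag}(0,1,1,1)$ and $v_\alpha^\mu=(1,\bv_\alpha)$. We introduce a scalar $G$, a drift velocity $\bu$ and a $3\times3$ tensor $T$ through
\begin{gather}
G^{-1}=\sum_\ab K_\ab,\qquad \bu=G\sum_\ab K_\ab\bv_\beta,\nonumber\\
T=\rho-\sum_\ab K_\ab\,\bw_\alpha\bw_\beta^{\top},\qquad \bw_\alpha=\bv_\alpha-\bu .
\label{GuT}
\end{gather}
Since $\sum_\ab K_\ab\bw_\beta=0$, we have for any covector $(\xi_0,\boldsymbol\xi)$
\begin{equation}
f^{\mu\nu}\xi_\mu\xi_\nu=-\frac{(\xi_0+\bu\cdot\boldsymbol\xi)^2}{G}+\boldsymbol\xi\cdot T\boldsymbol\xi .
\label{form}
\end{equation}
If $G$ and $T$ are positive, then $f^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$ and Eq.~\eqref{wave} is the massless wave equation in the metric
\begin{multline}
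ds^2=\sqrt{\frac{\det T}{G}}\,\big[-G\,dt^2\\
+(d\bx-\bu\,dt)\cdot T^{-1}(d\bx-\bu\,dt)\big].
\label{metric}
\end{multline}

The limit $\eps\to0$ is singular, and counterflowing components can be unstable at short wavelengths, so this derivation needs a justification. Let $\Delta_g$ be the gap between the two lowest dressed states, defined as the second eigenvalue of the matrix $L_\ab/(2\sqrt{\rho_\alpha\rho_\beta})$, whose lowest eigenvalue is zero. Suppose that, uniformly in space and time,
\begin{equation}
E>0,\qquad T>0,\qquad \Delta_g>2\max_\alpha|\bw_\alpha|^2 .
\label{cond}
\end{equation}
We prove below that \emph{for each smooth, compactly supported solution $s$ of Eq.~\eqref{wave} on $0\le t\le t_0$, and all small $\eps$, Eqs.~\eqref{B1} and \eqref{B2} have a solution with}
\begin{equation}
\|n_\alpha-n_\alpha^{(0)}\|+\|\nabla(s_\alpha-s)\|\le\mathcal C\eps^2 .
\label{bound}
\end{equation}
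Here $\|\cdot\|$ is the spatial $L^2$ norm and $\mathcal C$ does not depend on $\eps$.

For two levels, write $\bv_{1,2}=\bar\bv\pm\bk$, $\rho_{1,2}=\rho(1\pm P)/2$, $n_{1,2}=(\bar n\pm\sigma)/2$ and $\Omega=J_{12}/\sqrt{\rho_1\rho_2}$. We define $A$, $B$ and $C$ by
\begin{align}
n\cdot En&=n\cdot Un+\frac{\Omega\,(\sigma-P\bar n)^2}{2\rho(1-P^2)^{3/2}}\nonumber\\
&=A\bar n^2+2B\bar n\sigma+C\sigma^2 .
\label{ABC}
\end{align}
Inverting this $2\times2$ form gives
\begin{equation}
G=A-\frac{B^2}{C},\quad \bu=\bar\bv-\frac BC\bk,\quad T=\rho-\frac{\bk\bk^\top}{C}.
\label{two}
\end{equation}
In a condensate at rest with $P=0$ and $\bar\bv=0$, we have $B=(U_{11}-U_{22})/4$, and $C\simeq\Omega/2\rho$ for large $\Omega$. The drift $\bu\propto\rho(U_{11}-U_{22})\bk/\Omega$ is then the effect found in Ref.~\cite{butera}.

Equation \eqref{two} also contains the relative corrections $B^2/AC$ to $G$ and $k^2/\rho C$ to $T$, which are absent there. Their product is $u^2/\rho A$, so at least one of them is as large as the drift measured in units of the sound speed $\sqrt{\rho A}$. The second correction breaks conformal flatness. Together they permit a horizon without mass flow, which the truncated theory forbids. Indeed, for $\bk$ along $x$ we find $f^{xx}=\rho-k^2A/(AC-B^2)$. This changes sign at $B^2=A(C-k^2/\rho)$, where $G$ and $T$ are still positive.

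\emph{Simulating an arbitrary spacetime.} Let a smooth Lorentzian metric be given around a compact region of the coordinates $(t,\bx)$, with spacelike surfaces of constant $t$. Writing $\sqrt{-g}\,g^{\mu\nu}$ in the form \eqref{form} defines target values $G>0$, $\bu$ and $T>0$. Positivity survives convex interpolation, so we may extend these smoothly to constants far from the region.

We take four levels with equal and constant densities $\rho_\alpha=\rho/4$, and phases $S_\alpha=\bk_\alpha\cdot\bx$. The $\bk_\alpha$ are the vertices of a regular tetrahedron centred at the origin, an arrangement used in Ref.~\cite{anderson} to generate spin-orbit coupling. The total current vanishes and $I_\ab=0$.

For $\rho$ larger than every eigenvalue of $T$, let $Q=(\rho-T)^{-1}$ and $\bw_\alpha=\bk_\alpha-\bu$. We claim that the target is reproduced by
\begin{equation}
E_\ab=G+\bw_\alpha\cdot Q\,\bw_\beta .
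\label{Edesign}
\end{equation}
To see this, let $W$ be the $4\times4$ matrix with columns $(1,\bw_\alpha)$. It is invertible because the $\bk_\alpha$ are not coplanar. Equation \eqref{Edesign} reads $E=W^\top\mathrm{diag}(G,Q)\,W$. Hence $E>0$ and
\begin{equation}
WKW^\top=\mathrm{diag}(G^{-1},\rho-T).
\end{equation}
The three blocks of this identity are precisely the relations \eqref{GuT}.

It remains to produce $E$ from physical parameters. Let all inter-level couplings equal one constant $U_\times>\max G$. The off-diagonal entries of Eq.~\eqref{LE} fix $J_\ab=\rho^2(U_\times-E_\ab)/4$. The rows of $L$ sum to zero, so $U$ and $E$ have equal row sums. Using $\sum_\beta\bw_\beta=-4\bu$, we arrive at
\begin{align}
\Omega_\ab&=\rho\,\big(U_\times-G-\bw_\alpha\cdot Q\,\bw_\beta\big)\,e^{i(\bk_\alpha-\bk_\beta)\cdot\bx/\eps},\nonumber\\
U_{\alpha\alpha}&=4G-3U_\times-4\,\bw_\alpha\cdot Q\,\bu ,
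\label{design}
\end{align}
with $V_\alpha$ given by Eq.~\eqref{V}.

Finally we check the gap. Let $w_*$ be the largest value of $|\bw_\alpha|$, and choose $\rho$ so large that
\begin{equation}
\rho\ge2\max\|T\|,\qquad \rho\,(U_\times-\max G)>3w_*^2 .
\label{rho}
\end{equation}
Then $\rho Q\le2$, so that $4J_\ab/\rho>w_*^2$ for every pair. When all weights equal $J$, the nonzero eigenvalues of $L$ are $4J$, and increasing a weight cannot lower them. Thus $\Delta_g\ge8\min J_\ab/\rho>2w_*^2$, and all the conditions \eqref{cond} hold.

This is our main result. \emph{With the couplings \eqref{design} and any density obeying \eqref{rho}, the phonons of a uniform four-level condensate at rest propagate in the prescribed metric, with the accuracy \eqref{bound}.} No symmetry or stationarity is assumed, and the conformal factor is included. Six Rabi frequencies and four intra-level scattering lengths account for the ten components of the metric. The shift is produced by the differences $U_{\alpha\alpha}-U_{\beta\beta}=-4(\bk_\alpha-\bk_\beta)\cdot Q\bu$, which generalize the density-dependent gauge potential.

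The argument also works in $d\ge2$ spatial dimensions with $N=d+1$ levels on a centred simplex. Then $|\Omega_\ab|=4\rho(U_\times-E_\ab)/N$ and $U_{\alpha\alpha}=NG-(N-1)U_\times-N\bw_\alpha\cdot Q\bu$, and Eq.~\eqref{rho} is unchanged. A planar three-level condensate therefore gives every $2+1$ metric.

A good choice of coordinates reduces the demands on the scattering lengths. The change $x_3\to\int(G_0/G)\,dx_3$ makes $G$ equal to any constant $G_0>0$. For large $\rho$, all the $U_\ab$ can then be kept within $O(1/\rho)$ of $G_0$.

One can even avoid tuning them. Suppose that $\Box t=0$. Such a time exists near any compact piece of a spacelike hypersurface, as one sees by solving this wave equation with $t=0$ and unit normal derivative. Spatial coordinates that are constant along the normals give $\bu=0$, and $\partial_\mu f^{\mu0}=0$ becomes $\partial_tG=0$. The above change of $x_3$ then keeps $\bu=0$, so that $U_{\alpha\alpha}=4G_0-3U_\times$ is a constant. Hence \emph{atoms with fixed couplings $U_\times>U_{\alpha\alpha}=U_\parallel>0$ simulate any spacetime in harmonic time by light alone}, with $G_0=(U_\parallel+3U_\times)/4$.

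\emph{Simulating a rotating black hole.} Consider the Kerr metric with mass $M$ and spin $0<a\le M$, and let $\Sigma=r^2+a^2\cos^2\theta$. We use the coordinates of Doran \cite{doran}, identified with the laboratory by $x+iy=\sqrt{r^2+a^2}\sin\theta\,e^{i\phi}$ and $z=r\cos\theta$. The lapse and the determinant of the spatial metric both equal one \cite{visser22}. In the Euclidean orthonormal frame $\be_r,\be_\theta,\be_\phi$ of these spheroidal coordinates,
\begin{gather}
G=1,\qquad \bu=-\sqrt{2Mr/\Sigma}\;\be_r,\nonumber\\
T=1+b\,(\be_r\be_\phi^\top+\be_\phi\be_r^\top)+b^2\,\be_r\be_r^\top,
\label{doran}
\end{gather}
where $b=|\bu|\,a\sin\theta/\sqrt{r^2+a^2}$. These fields are smooth for $r>0$. Inserting them in Eq.~\eqref{design} gives the full Kerr geometry on any shell $r_1\le r\le r_2$ with $r_1>0$, including the axis, the ergoregion and the horizon. The controls are static, and no drain for the atoms is needed.

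Outside the horizon and off the axis, two levels are enough. Let $\Delta=r^2-2Mr+a^2$, $\Xi=(r^2+a^2)^2-a^2\Delta\sin^2\theta$ and $\omega=2Mar/\Xi$. We now take as laboratory spherical coordinates the Boyer-Lindquist angles and the quasi-isotropic radius $R$ \cite{brandt}, defined by $r=R+M+(M^2-a^2)/4R$. With $\varpi=R\sin\theta$ and $\eta=\Xi/\Sigma^2$, the metric is
\begin{multline}
ds^2=-\frac{\Sigma\Delta}{\Xi}dt^2\\
+\frac{\Sigma}{R^2}\big[dR^2+R^2d\theta^2+\eta\,\varpi^2(d\phi-\omega\,dt)^2\big].
\end{multline}
The corresponding targets are $G=R^3\sqrt\Delta/\Xi$, $\bu=\omega\varpi\,\be_\phi$ and
\begin{equation}
T=\frac{\sqrt\Delta}{R}\Big[1-\frac{\eta-1}{\eta}\,\be_\phi\be_\phi^\top\Big].
\end{equation}
Off the axis $\eta>1$, because $\Xi-\Sigma^2=a^2\sin^2\theta\,(\Sigma+2Mr)$. The slices thus differ from conformally flat ones only by a heavier mass along $\be_\phi$. This is just what Eq.~\eqref{two} gives for a laser carrying orbital angular momentum.

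Take $U_{11}=U_{22}=U_{12}=U$ and $S_{1,2}=\pm\eps\ell\phi/2$, with $\ell$ an even integer and $\eps\ell$ fixed. Then $\bar\bv=0$ and $\bk=\eps\ell\,\be_\phi/2\varpi$. Equations \eqref{ABC} and \eqref{two} give $G=U$, $\bu=P\bk$ and $C=\Omega/[2\rho(1-P^2)^{3/2}]$. Matching these to the targets, we obtain
\begin{gather}
\rho=1-\frac{M^2-a^2}{4R^2},\quad U=\frac{R^3\sqrt\Delta}{\Xi},\quad P=\frac{2\omega\varpi^2}{\eps\ell},\nonumber\\
\Omega=2k^2(1-P^2)^{3/2}\frac{\eta}{\eta-1}.
\label{kerr2}
\end{gather}
The flow is stationary, axisymmetric and azimuthal, so $\Gamma_\alpha=0$.

Here $\Delta_g=\Omega/\sqrt{1-P^2}$ and $\max|\bw_\alpha|=(1+P)k$, so the gap condition becomes $P(2\eta-1)<1$. Outside the horizon we have $r>M$, $R\le r-M$ and $r^4\le\Xi\le(r^2+a^2)^2$. It follows that $\eta\le4$ and
\begin{equation}
\eps\ell P\le4Ma\,(r-M)^2/r^3\le16a/27 .
\end{equation}
Any $\eps\ell\ge5a$ gives $P<1/7$, which is sufficient. The two-level gas thus reproduces the Kerr metric on every smooth compact axisymmetric region of the exterior that avoids the axis.

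\emph{Simulating charged phonons in arbitrary fields.} Following Ref.~\cite{butera}, we identify charge with momentum along a periodic direction $x_3$, in the manner of Kaluza and Klein \cite{klein}. (Charged excitations have also been proposed in Raman-coupled mixtures \cite{reznik}.) Choose freely a $2+1$ metric $h_{\mu\nu}$ with $h^{00}<0$, an electromagnetic potential $\mathcal A_\mu$ and a positive function $\mathcal M$, all depending on $(t,x_1,x_2)$. In this section $\mu,\nu=0,1,2$. We take as target the quadratic form
\begin{equation}
\sqrt{-h}\,\big[h^{\mu\nu}(\xi_\mu-\mathcal A_\mu\xi_3)(\xi_\nu-\mathcal A_\nu\xi_3)+\mathcal M^2\xi_3^2\big].
\label{KK}
\end{equation}
It has Lorentzian signature and a negative $\xi_0^2$ coefficient. Completing the square puts it in the form \eqref{form} with $G>0$ and $T>0$, so Eq.~\eqref{design} realizes it with four levels. For a mode $s=e^{ipx_3}\Phi(t,x_1,x_2)$, Eq.~\eqref{wave} becomes
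\begin{equation}
\frac{\partial_\mu-ip\mathcal A_\mu}{\sqrt{-h}}\Big[\sqrt{-h}\,h^{\mu\nu}(\partial_\nu-ip\mathcal A_\nu)\Phi\Big]=p^2\mathcal M^2\Phi .
\end{equation}
This is the Klein-Gordon equation with charge $p$ and mass $|p|\mathcal M$. The metric, the electric field, the magnetic field and the mass are independent, and may all depend on time.

Unlike Ref.~\cite{butera}, we need no near-sonic limit and no restriction on the conformal factor. We also need no redefinition of time. This matters because, for uniform flow and sound speed, the redefinition used there is integrable only where the magnetic field vanishes.

In flat space, Eq.~\eqref{KK} gives $G=1$, $\bu=-\mathcal A_0\be_3$ and $\boldsymbol\xi\cdot T\boldsymbol\xi=|\boldsymbol\xi_\perp-\boldsymbol{\mathcal A}\,\xi_3|^2+\mathcal M^2\xi_3^2$. In the gauge $\mathcal A_0=0$ the drift vanishes, and any electromagnetic field is obtained with fixed scattering lengths.

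\emph{Accuracy of the analogy.} We now prove Eq.~\eqref{bound}. We combine an energy estimate with an approximate solution, a standard strategy for semiclassical limits \cite{grenier}. The coefficients are smooth and bounded together with their derivatives, and the $\rho_\alpha$ are bounded away from zero. Each direction of space is infinite or periodic. We also allow a bounded domain with Neumann conditions, provided that the $\bv_\alpha$ are tangent to the wall and $s$ vanishes near it. This covers the design \eqref{kerr2}. In all these cases the boundary terms below vanish.

Equations \eqref{B1} and \eqref{B2} can be written as
\begin{equation}
\partial_tn_\alpha+\nabla\cdot(\bu n_\alpha)=\frac{\delta\mathcal H}{\delta s_\alpha},\quad
(\partial_t+\bu\cdot\nabla)s_\alpha=-\frac{\delta\mathcal H}{\delta n_\alpha},
\label{Ham}
\end{equation}
where the energy in the drifting frame is given by
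\begin{align}
2\mathcal H=\int\Big\{&\sum_\alpha\Big[\rho_\alpha|\nabla s_\alpha|^2+2n_\alpha\bw_\alpha\cdot\nabla s_\alpha\nonumber\\
&+\frac{\eps^2}{4}\rho_\alpha|\nabla\zeta_\alpha|^2\Big]+n\cdot En+\frac{s\cdot Ls}{\eps^2}\nonumber\\
&+\sum_\ab I_\ab\zeta_\alpha(s_\alpha-s_\beta)\Big\}\,d^3x .
\end{align}
We compare it with the norm $\mathcal N$ defined by
\begin{multline}
\mathcal N^2=\sum_\alpha\big(\|n_\alpha\|^2+\eps^2\|\nabla\zeta_\alpha\|^2+\|\nabla s_\alpha\|^2\big)\\
+\eps^{-2}\sum_\ab\|s_\alpha-s_\beta\|^2 .
\end{multline}
All constants below are independent of $\eps$. Clearly $\mathcal H\le\mathrm{const}\,\mathcal N^2$.

For the reverse inequality, write $s_\alpha=\bar s+\tau_\alpha$ with $\sum_\alpha\rho_\alpha\tau_\alpha=0$. Then $\|\tau_\alpha\|=O(\eps\mathcal N)$, $\|\nabla\bar s\|=O(\mathcal N)$ and $s\cdot Ls\ge2\Delta_g\sum_\alpha\rho_\alpha\tau_\alpha^2$. The $I_\ab$ term is $O(\eps\mathcal N^2)$. So is the cross term between $\nabla\bar s$ and $\nabla\tau_\alpha$, because $\sum_\alpha\rho_\alpha\nabla\tau_\alpha=-\sum_\alpha\tau_\alpha\nabla\rho_\alpha$. Integration by parts turns $n_\alpha\bw_\alpha\cdot\nabla\tau_\alpha$ into $-\rho_\alpha\tau_\alpha\bw_\alpha\cdot\nabla\zeta_\alpha$, with an error of the same order. Setting $\tilde n_\alpha=n_\alpha+\sum_\beta K_\ab\bw_\beta\cdot\nabla\bar s$ and using Eq.~\eqref{GuT}, we find
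\begin{align}
2\mathcal H\ge\int\Big\{&\tilde n\cdot E\tilde n+\nabla\bar s\cdot T\nabla\bar s+\sum_\alpha\rho_\alpha|\nabla\tau_\alpha|^2\nonumber\\
&+\sum_\alpha\rho_\alpha\Big[\frac{2\Delta_g\tau_\alpha^2}{\eps^2}-2\tau_\alpha\bw_\alpha\cdot\nabla\zeta_\alpha\nonumber\\
&+\frac{\eps^2}{4}|\nabla\zeta_\alpha|^2\Big]\Big\}\,d^3x-O(\eps\mathcal N^2).
\label{coercive}
\end{align}
The square bracket is a positive definite form in $\tau_\alpha/\eps$ and $\eps\nabla\zeta_\alpha$ exactly when $\Delta_g>2|\bw_\alpha|^2$. Under the conditions \eqref{cond}, $\mathcal H$ is therefore equivalent to $\mathcal N^2$ for small $\eps$. On a homogeneous stationary background the error term is absent and $\mathcal H$ is conserved, so there is no instability at any wavelength.

Next we pass to coordinates that follow the flow of $\bu$, with Jacobian $\mathcal J$. Equations \eqref{Ham} become Hamilton's equations for the pairs $(\mathcal Jn_\alpha,s_\alpha)$. Hence $d\mathcal H/dt$ arises only from the explicit time dependence of the coefficients. At fixed $\mathcal Jn_\alpha$ we have $\partial_t\zeta_\alpha=-\zeta_\alpha\partial_t\ln(\mathcal J\rho_\alpha)$. Differentiating the coefficients thus puts no further derivative on the fields and no further power of $1/\eps$, and $|d\mathcal H/dt|\le\mathrm{const}\,\mathcal N^2$. If sources $F$ are added to Eqs.~\eqref{Ham}, they contribute at most $\mathrm{const}\,\mathcal N\,\mathcal N[F]$. Gr\"onwall's inequality then gives, for $t\le t_0$,
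\begin{equation}
\mathcal N(t)\le\mathrm{const}\Big(\mathcal N(0)+\int_0^t\mathcal N[F]\,dt'\Big).
\label{gronwall}
\end{equation}

Finally, given a solution $s$ of Eq.~\eqref{wave}, let $\zeta_\alpha^{(0)}=n_\alpha^{(0)}/\rho_\alpha$ and define $\chi$ and $n^{(1)}$ by
\begin{align}
(L\chi)_\alpha={}&\partial_tn_\alpha^{(0)}+\nabla\cdot(n_\alpha^{(0)}\bv_\alpha+\rho_\alpha\nabla s)\nonumber\\
&-\frac12\sum_\beta I_\ab(\zeta_\alpha^{(0)}+\zeta_\beta^{(0)}),\\
(En^{(1)})_\alpha={}&-D_\alpha\chi_\alpha+\frac{1}{4\rho_\alpha}\nabla\cdot(\rho_\alpha\nabla\zeta_\alpha^{(0)})\nonumber\\
&-\frac1{2\rho_\alpha}\sum_\beta I_\ab(\chi_\alpha-\chi_\beta).
\end{align}
The first equation has a unique solution with $\sum_\alpha\chi_\alpha=0$, because $\Delta_g>0$ and its right-hand side sums to zero by Eq.~\eqref{wave}. The pair $(n_\alpha^{(0)}+\eps^2n_\alpha^{(1)},\,s+\eps^2\chi_\alpha)$ satisfies Eq.~\eqref{B1} up to $\eps^2$ times a fixed smooth function, and Eq.~\eqref{B2} up to $\eps^4$ times another. These residuals have $\mathcal N[F]=O(\eps^2)$. Applying Eq.~\eqref{gronwall} to the difference between this pair and the exact solution with the same initial data proves Eq.~\eqref{bound}.

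\emph{Experimental considerations.} Density-dependent gauge fields \cite{frolian}, couplings that carry orbital angular momentum \cite{soam} and spatial control of a scattering length by light \cite{clark} have each been demonstrated. The two-level design \eqref{kerr2} needs a single tunable interaction, and a winding $\ell$ of at least five times the spin parameter measured in healing lengths. For $\eps\ell=5a$, the Rabi energy in the equatorial plane tends to $12.5\,mc_0^2$ far from the hole. It diverges towards the axis, which must therefore be excluded.

In the four-level design the background wave function is the same for every metric, so a geometry can be switched on without disturbing it. As an example, take Eq.~\eqref{doran} for $r\ge M$, where $|\bu|^2\le2$, $b\le1$ and $\|T\|<3$. For $|\bk_\alpha|=\sqrt3$ we have $w_*^2<10$, and Eq.~\eqref{rho} is met by $\rho=300$ and $U_\times=1.1$. Equation \eqref{design} then gives $20\le|\Omega_\ab|\le40$ and $0.64\le U_{\alpha\alpha}\le0.76$ for every spin. The scattering lengths are positive and need to be modulated by less than ten percent.

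The price of a large $\rho$ is that $T$ is a small difference of two large terms in Eq.~\eqref{GuT}. This calls for precise control of the couplings and for long wavelengths. We have assumed that the control fields can be shaped at will and that level-changing collisions are negligible, and we have not identified an atomic species. The planar three-level scheme and the charged phonons need only two-dimensional light patterns, and seem the natural first targets. Note also that Eq.~\eqref{bound} concerns smooth waves over finite times. It does not exclude instabilities of the simulated spacetime itself, nor does it describe the short-wavelength origin of Hawking radiation.

\emph{Summary and Conclusion.} Interacting gauge theories, treated beyond their leading approximation, give control over every component of the phonon metric. A uniform four-level condensate at rest can reproduce any compact coordinate region of a $3+1$ spacetime with spacelike time slices, with explicit couplings and an error of order $\eps^2$. In particular it gives the complete Kerr geometry across the horizon, and charged particles in arbitrary gravitational and electromagnetic fields in $2+1$ dimensions. The off-axis Kerr exterior already arises for two-level atoms. Whether two or three levels suffice for every $3+1$ metric remains open.

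\end{document}
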